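\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectra of periodic quantum graphs]{Characterization of the spectra of scale-invariant periodic quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which sets occur as the whole spectrum of the Laplacian on a periodic metric graph with scale-invariant vertex conditions. For Kirchhoff conditions and commensurate edge lengths we determine all of them. For general lengths and conditions we give a necessary and sufficient criterion for the sets whose bands and gaps, measured in momentum, have lengths bounded from below. In particular, every set defined by a non-degenerate even trigonometric inequality, with arbitrary frequencies, is exactly the momentum spectrum of a $\Z^d$-periodic quantum graph, for each $d\ge1$. If a uniformly small error is allowed, the only restriction on the band edges is almost periodicity.
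\end{abstract}

\maketitle

\section*{Introduction}

A quantum graph is a network of intervals carrying the operator $-\mathrm{d}^2/\mathrm{d}x^2$, made self-adjoint by conditions at the vertices; see \cite{BK13}. When the network is periodic, its spectrum consists of bands, and waves with energies in the gaps between them do not propagate. The basic design question is therefore: \emph{which arrangements of bands and gaps are possible?} For Hill's operator on the line it was answered by Marchenko and Ostrovskii \cite{MO75}.

For graphs, gaps can be opened by decorations \cite{SA00,Ku05}. Their location was addressed by Barseghyan and Khrabustovskyi \cite{BK15}, who constructed Hamiltonians whose first $m$ gaps tend to given intervals. In \cite{Kh20}, the starting point of the present work, Khrabustovskyi achieved this on any periodic graph other than the line, by means of $\delta$ and $\delta'$-type couplings, and placed the left endpoints of these $m$ gaps exactly. Recently Khrabustovskyi and Muranova \cite{KM26} prescribed the whole spectrum, a finite union of intervals, of a discrete Laplacian with freely chosen real weights.

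These results concern finitely many gaps. However, a periodic graph with Kirchhoff or, more generally, scale-invariant conditions has infinitely many gaps as soon as it has one \cite{BB13,ET17}. As Band and Berkolaiko \cite{BB13} showed, following Barra and Gaspard \cite{BG00}, its spectrum in the variable $k=\sqrt\lambda$ is the set of times which a linear flow on a torus spends in a certain set $\Sigma$. To prescribe the spectrum one has to control all the gaps at once, and so to decide which sets $\Sigma$ occur.

This is the problem treated below. For Kirchhoff graphs with commensurate lengths we solve it completely (Theorem~\ref{th1}). No coupling constants or weights are available in this case, and the answer is arithmetic. For arbitrary lengths and scale-invariant conditions we solve it for all sets whose bands and gaps do not become arbitrarily short (Theorem~\ref{th2}). Here the answer is geometric: $\Sigma$ must be semialgebraic and satisfy a transversal interior ball condition, and nothing else is needed. If $\Sigma$ is given by one non-degenerate inequality, a single direction of periodicity suffices (Theorem~\ref{th3}). Finally, with no assumption on the bands and gaps, we describe the spectra up to an error which is uniformly small on the whole axis (Theorem~\ref{th4}). Unlike in \cite{Kh20}, the graph is part of the construction.

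The torus flow itself, and the arithmetic nature of flat bands (cf.~\cite{SY23}), are known; the main work lies in the constructions. We do not pass to a decoupling limit. Instead we split the sequence of bands into sparse subsequences. Relative to its spacing, each of them is close to an arithmetic progression, so it can be followed by the zeros of a slightly perturbed sine. Real-rooted exponential polynomials are closely tied to graph spectra \cite{KS20}, and we show that each perturbed sine of this kind is an exact dispersion relation, with no extra branches. For this we take a square root in a Clifford algebra, a device familiar from determinantal representations of quadrics \cite{NT12}. The band edges are then obtained as envelopes.

Section~\ref{sec1} contains the definitions and the results. Theorem~\ref{th1} is proved in Section~\ref{sec2}. In Section~\ref{sec3} we construct the graphs used in the rest of the paper and prove Theorem~\ref{th4}. Sections~\ref{sec4} and~\ref{sec5} are devoted to Theorems~\ref{th2} and~\ref{th3}.

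\section{Setting of the problem and main results}\label{sec1}

\subsection{Graph $\Gamma$ and operator $\cH$}

A graph $\Gamma$ is \emph{$\Z^d$-periodic} ($d\ge1$) if $\Z^d$ acts on it freely with a finite quotient. Loops and multiple edges are allowed, and a loop counts twice in the degree. In a periodic metric graph the edges have invariant lengths $\ell_e\in(0,\infty)$.

For each vertex $v$ fix, in a periodic way, a subspace $X_v\subset\C^{\deg v}$. The Hamiltonian $\cH$ acts in $L^2(\Gamma)$ as $-\mathrm{d}^2/\mathrm{d}x^2$ on the edgewise $H^2$ functions whose vectors of boundary values and of outgoing derivatives satisfy
\begin{equation}\label{vc}
u(v)\in X_v,\qquad u'(v)\in X_v^\perp .
\end{equation}
These are the scale-invariant conditions \cite[Section~1.4]{BK13}. Kirchhoff conditions correspond to $X_v=\C\cdot(1,\dots,1)$. Below, a \emph{periodic quantum graph} always means such a pair $(\Gamma,\cH)$. We call it \emph{connected} if $\Gamma$ is connected and no $X_v$ splits into a direct sum along a partition of the edge ends at $v$. Since $\cH\ge0$, its spectrum is determined by the \emph{momentum spectrum}
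\[
S(\cH)=\{k\in\R:\ k^2\in\sigma(\cH)\}.
\]
By $\cM_\Gamma$ we denote the transition operator of the simple random walk on $\Gamma$. It is self-adjoint in the space $\ell^2$ weighted by the degrees, and $I-\cM_\Gamma$ is the normalized Laplacian. We write $\T^r=\R^r/2\pi\Z^r$ and use Floquet--Bloch theory \cite[Chapter~4]{BK13} with quasimomentum $\theta\in\T^d$.

\subsection{Commensurate lengths}

Let $\mathfrak K$ be the class of sets $K\subset[-1,1]$ such that
\begin{itemize}
\item[(K1)] $K$ is a finite union of closed intervals, possibly reduced to points, whose endpoints are algebraic numbers;
\item[(K2)] $1$ is a non-isolated point of $K$, and if $-1\in K$ then $K=-K$;
\item[(K3)] all Galois conjugates of the isolated points of $K$ belong to $K$.
\end{itemize}

\begin{theorem}\label{th1}
Let $d\in\N$ and $\ell>0$.
\begin{itemize}
\item[(i)] The spectra of $\cM_\Gamma$ on connected $\Z^d$-periodic graphs are exactly the sets $K\in\mathfrak K$.
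\item[(ii)] The momentum spectra of the Kirchhoff Laplacians on connected $\Z^d$-periodic metric graphs with edge lengths in $\ell\N$ are exactly the sets
\[
\{k\in\R:\ \cos k\ell\in K\cup\{-1\}\},\qquad K\in\mathfrak K.
\]
\end{itemize}
\end{theorem}

\subsection{Arbitrary lengths}

A non-empty closed set $S\subset\R$ is \emph{$\delta$-regular} if all components of $S$ (bands) and of $\R\setminus S$ (gaps) have length at least $\delta$. It is \emph{regular} if this holds for some $\delta>0$.

Let $\omega\in\R^r$ have rationally independent coordinates, and let $\Sigma\subset\T^r$ be closed. We also view $\Sigma$ as a periodic subset of $\R^r$. The pair $(\Sigma,\omega)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Sigma$ is semialgebraic, i.e., it is a finite Boolean combination of sets $\{f\ge0\}$ with real trigonometric polynomials $f$;
\item[(A2)] there is $\rho>0$ such that for each $x\in\partial\Sigma$ one can find a unit vector $\mathbf n$ with $|\mathbf n\cdot\omega|\ge\rho$ for which the ball of radius $\rho$ centered at $x+\rho\mathbf n$ lies in $\Sigma$.
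\end{itemize}

\begin{theorem}\label{th2}
A regular set $S=-S$ is the momentum spectrum of a connected periodic quantum graph if and only if
\[
S=\{k\in\R:\ k\omega\in\Sigma\}
\]
for an admissible pair $(\Sigma,\omega)$.
\end{theorem}

In this theorem the rank $d$ of the period lattice is allowed to depend on $S$. In the next one it is arbitrary.

\begin{theorem}\label{th3}
Let $p(k)=\sum_{j=1}^J p_j\cos\lambda_jk$ with $p_j,\lambda_j\in\R$. Assume that $\sup p>0$ and $\inf_\R(|p|+|p'|)>0$. Then for each $d\in\N$ there is a connected $\Z^d$-periodic quantum graph with
\[
S(\cH)=\{k\in\R:\ p(k)\ge0\}.
\]
\end{theorem}

For example, $p(k)=\cos k+\frac12\cos\sqrt2k$ gives a non-periodic sequence of exactly prescribed gaps. Another example: given $0<A_1<B_1<\dots<A_m<B_m<\Lambda$, take $0<\ell<\pi/\sqrt\Lambda$ and
$p(k)=\prod_j(\cos\ell k-\cos\ell\sqrt{A_j})(\cos\ell k-\cos\ell\sqrt{B_j})$.
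Then $\sigma(\cH)\cap[0,\Lambda]=[0,\Lambda]\setminus\bigcup_j(A_j,B_j)$.

The last result needs no regularity. An \emph{almost periodic band set} is a union $\bigcup_{j\in\Z}[a_j,b_j]$, where $a_j\le b_j$ and, for some $c>0$, the sequences $a_j-cj$ and $b_j-cj$ are Bohr almost periodic. The intervals may overlap.

\begin{theorem}\label{th4}
The momentum spectrum of every periodic quantum graph coincides, outside the origin, with an almost periodic band set. Conversely, for every almost periodic band set $S=-S$, every $d\in\N$ and every $\eps>0$ there is a connected $\Z^d$-periodic quantum graph such that the Hausdorff distance between $S(\cH)$ and $S$ is less than $\eps$.
\end{theorem}

\begin{remark}
The graphs constructed for Theorems~\ref{th2}--\ref{th4} use general conditions \eqref{vc}. We do not characterize the spectra of Kirchhoff graphs with incommensurate lengths. For incommensurate lengths and non-regular sets our description is only the approximate one of Theorem~\ref{th4}.
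\end{remark}

\section{Proof of Theorem~\ref{th1}}\label{sec2}

\subsection{Necessity and reduction to the random walk}

Let $K=\sigma(\cM_\Gamma)$. The Floquet matrix $\cM(\theta)$ has entries in $\Q[e^{\pm i\theta_1},\dots,e^{\pm i\theta_d}]$. Hence $K$ is a projection of a real algebraic set defined over $\Q$, and the Tarski--Seidenberg theorem \cite{BCR98} gives (K1).

If $\lambda$ is isolated in $K$, a continuous band function taking the value $\lambda$ is constant, so $\det(\cM(\theta)-\lambda)\equiv0$. The Fourier coefficients of this determinant are rational polynomials in $\lambda$. They vanish at the conjugates of $\lambda$ too, which gives (K3).

Let $f\ne0$ be a Bloch solution of $\cM_\Gamma f=\pm f$. Since $|f|$ attains its maximum and $\Gamma$ is connected, $f(y)=\pm f(x)$ for all adjacent $x,y$. Thus $1$ is an eigenvalue of $\cM(\theta)$ exactly for $\theta=0$, so it is not isolated in $K$. If $-1\in K$, then $\Gamma$ is bipartite and $K=-K$. This proves (K2).

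Next we show that (ii) follows from (i). After subdivision all edges have length $\ell$. For $k\ell\notin\pi\Z$ one has $k\in S(\cH)$ if and only if $\cos k\ell\in\sigma(\cM_\Gamma)$; this is the relation of \cite{vB85,Ca97}, obtained by expressing a Bloch solution through its vertex values. It remains to check that $\pi\Z/\ell\subset S(\cH)$. The even multiples of $\pi/\ell$ belong to the closed set $S(\cH)$ by (K2). Let $k$ be an odd multiple. If the quotient graph has more edges than vertices, counting equations gives a Bloch solution of the form $c_e\sin kx$ on the edges. Otherwise the quotient has one cycle and $\Gamma$ is its universal cover. Then $\Gamma$ is bipartite, $-1$ is non-isolated in $K$, and again $k\in S(\cH)$.

\subsection{An auxiliary matrix}

Let $K\in\mathfrak K$, and assume for now that $-1\notin K$. Fix a small rational $\eps>0$ such that $[1-8\eps,1]\subset K\subset[-1+5\eps,1]$ and all conjugates of the isolated points of $K$ are less than $1-5\eps$. A matrix $A$ is called $m$-symmetric if $m(x)A(x,y)=m(y)A(y,x)$.

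\begin{lemma}\label{lm:signed}
There are a finite set $J$, positive rational weights $m(z,a)=m_a$ on $\Z^d\times J$, and a periodic $m$-symmetric rational matrix $A'$ of finite range such that
\[
K\cap[-1,1-5\eps]\subset\sigma(A')\subset K,\qquad |A'(x,x)|\le1-4\eps,\qquad\sum_{y\ne x}|A'(x,y)|\le\eps .
\]
\end{lemma}

\begin{proof}
We take a direct sum of blocks of two kinds.

Let $\lambda\le1-5\eps$ be a non-isolated point of $K$. If it is an interior point, put $f(x)=x$. If it is an endpoint, let $\mu$ be its minimal polynomial, choose $v\in\Q[x]$ with $v(\lambda)\mu'(\lambda)=1$, and put $f=x-v\mu+C\mu^2$. Then $f(\lambda)=\lambda$ and $f'(\lambda)=0$. Choose $C\in\Q$ so that $f''(\lambda)>0$ for a left endpoint and $f''(\lambda)<0$ for a right one. In all cases, if $x_0,\eta$ are rational, $|x_0-\lambda|<\eta$ and $\eta$ is small, the range of $f(x_0+\eta\cos\theta_1)$ is a neighborhood of $\lambda$ in $K$. The convolution on $\Z^d$ with this symbol is rational, its diagonal is $\lambda+O(\eta)$, and its other entries sum in modulus to $O(\eta)$. By compactness, the spectra of finitely many such blocks cover all the points $\lambda$ under consideration.

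Let $\lambda$ be isolated, of degree $D$. By (K3) its conjugates are real. The $D$ embeddings identify $\Q(\lambda)$ with a dense $\Q$-subspace of $\R^D$ on which the scalar product (the trace form) is rational and multiplication by $\lambda$ is diagonal. Take elements close to the standard basis and orthogonalize them without normalizing. We get an orthogonal $\Q$-basis $f_1,\dots,f_D$, still close to the standard one. In this basis multiplication by $\lambda$ has a rational, nearly diagonal matrix, which is symmetric for the weights $|f_a|^2$. Its eigenvalues are the conjugates of $\lambda$. We place a copy of it in each cell.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th1}}

We now remove the signs by a two-fold covering, as in \cite{BL06}. Add a layer $\Z^d\times\{0\}$ of weight $m_0=9\sum_{a\in J}m_a$. Let $A_0$ be the convolution on it with the symbol
\[
1-\frac\eps3-\frac{5\eps}{2d}\sum_{l=1}^d(1-\cos\theta_l),
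\]
and put $A=A_0\oplus A'$. Since $\sigma(A_0)=[1-\frac{16}3\eps,1-\frac13\eps]$, we have $K\cap[-1,1-\frac13\eps]\subset\sigma(A)\subset K$.

Let $B'$ have the off-diagonal entries $|A'(x,y)|$ and the row sums $1-3\eps$. Define $B$ by adding to $A_0\oplus B'$ the entries
\[
B((z,a),(z,0))=3\eps,\qquad B((z,0),(z,a))=3\eps m_a/m_0\qquad(a\in J).
\]
The matrix $B$ is stochastic and $m$-symmetric, its diagonal entries are at least $1-4\eps$, and $|A|\le B$ entrywise. In particular $\sigma(B)\subset[1-8\eps,1]$. The added entries form an operator of norm $\eps$. Hence the top eigenvalue of $B(\theta)$, which equals $1$ at $\theta=0$, is at most $(1-3\eps)+\eps$ at $\theta=(\pi,\dots,\pi)$. Thus $[1-2\eps,1]\subset\sigma(B)$, and $\sigma(A)\cup\sigma(B)=K$.

On two copies of the index set, labelled by $s=\pm1$, put
\[
\cM((x,s),(y,s'))=\tfrac12\big(B(x,y)+ss'A(x,y)\big).
\]
This matrix is rational, stochastic, $m$-symmetric and unitarily equivalent to $B\oplus A$. It is irreducible, because each copy of layer $0$ is connected and every other site is linked to both copies. Multiply the symmetric matrix $m\cM$ by a number which makes all its entries even integers. The result is the adjacency matrix of a connected periodic graph $\Gamma$ with $\cM_\Gamma=\cM$, so $\sigma(\cM_\Gamma)=K$.

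Finally, let $-1\in K$, so that $K=-K$. For small rational $\eta>0$ the set $K_1=K\cap[-1+\eta,1]$ belongs to $\mathfrak K$, and it is realized by a graph which is not bipartite. The bipartite double cover of this graph is connected and has the spectrum $K_1\cup(-K_1)=K$. \qed

\section{Construction of networks and proof of Theorem~\ref{th4}}\label{sec3}

\subsection{Preliminaries}

It is convenient to work with first order operators, as in \cite{Ca99}. A \emph{network} is a directed periodic metric graph, possibly disconnected, with a periodic choice of unitary matrices $U_v$ from the incoming to the outgoing edges at each vertex. It carries the self-adjoint operator $\cP=-i\,\mathrm{d}/\mathrm{d}x$ with the conditions $u_{\rm out}(v)=U_vu_{\rm in}(v)$. A set is \emph{$d$-realizable} if it equals $\sigma(\cP)$ for a $\Z^d$-periodic network.

\begin{lemma}\label{lm:basic}
\begin{itemize}
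\item[(i)] Finite unions, translates and positive dilates of $d$-realizable sets are $d'$-realizable for all $d'\ge d$.
\item[(ii)] If $S$ is $d$-realizable, then $S\cup(-S)$ is the momentum spectrum of a connected $\Z^d$-periodic quantum graph.
\item[(iii)] For each periodic quantum graph there is a network with $\sigma(\cP)\setminus\{0\}=S(\cH)\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use, respectively, disjoint unions, multiplication by $e^{icx}$ on each edge, and scaling of the lengths. To increase $d$, take disjoint copies.

(ii) The operator $\cP^2$ is the Hamiltonian \eqref{vc} in which $X_v$ is the graph of $U_v$. Its momentum spectrum is $S\cup(-S)$. It remains to make the network connected. First split the vertices until no $X_v$ decomposes. Then take two disjoint segments of equal length inside edges. Merge their initial points into a vertex whose matrix $U$ is the rotation by $\pi/4$, and merge their terminal points into a vertex with the matrix $U^{-1}$. Multiplication by $U$ on this pair of segments intertwines the old and the new operator. The new vertices do not decompose. Finitely many such operations, each performed periodically, connect the graph.

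(iii) Replace each edge by two opposite edges and put $U_v=2\Pi_v-I$, where $\Pi_v$ is the orthogonal projection onto $X_v$. For $k\ne0$, a function equal to $a_{\rm out}e^{ikx}+a_{\rm in}e^{-ikx}$ near $v$ satisfies \eqref{vc} exactly when $a_{\rm out}=U_va_{\rm in}$. So the Bloch solutions of the two problems correspond to each other.
\end{proof}

\subsection{Networks with a given dispersion relation}

By a box we mean a product of compact intervals.

\begin{lemma}\label{lm:synth}
Let $a>0$, $\varphi\in\R$, let $\cB\subset\R^d$ be a box, and let
\[
F(k,s)=\sin(ak+\varphi)-\sum_{|\lambda|<a}c_\lambda(s)e^{i\lambda k}.
\]
Here the sum is finite and real-valued, the $c_\lambda$ are polynomials, and $\sum_\lambda|c_\lambda(s)|<1$ on $\cB$. Then the set $\{k\in\R:\ F(k,s)=0\text{ for some }s\in\cB\}$ is $d$-realizable.
\end{lemma}

\begin{proof}
Subdivide $\cB$ into small boxes, parametrize each of them by $s_l=s_l^0+\eta_l\cos\theta_l$, and translate $k$. By Lemma~\ref{lm:basic}(i) it is enough to treat
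\[
F(k,\theta)=\cos ak-\sum_{j=1}^Jb_j\cos(\lambda_jk+z_j\cdot\theta+\varphi_j),\qquad\theta\in\T^d,
\]
where $|\lambda_j|<a$, $z_j\in\Z^d$, $b_j>0$ and $b_0:=1-\sum_{j\ge1}b_j>0$.

Consider the periodic family of circles $G=(\R/2a\Z)\times\Z^d$ and the translations $(T_gu)(x)=u(x+g)$ on it. Define the commuting operators
\[
W_j=e^{i\varphi_j}T_{(a+\lambda_j,z_j)},\qquad
D_0=\sqrt{b_0}\,T_{(x_0,0)},\qquad D_j=\sqrt{b_j/2}\;T_{(x_j,0)}(I-W_j).
\]
Since $0<a+\lambda_j<2a$, we can choose $x_0,\dots,x_J$ so that all the numbers $\pm x_j$ and $\pm(x_j+a+\lambda_j)$ are distinct modulo $2a$. Let $\psi_0,\dots,\psi_J$ be matrices of size $N=2^{J+1}$ satisfying the canonical anticommutation relations $\psi_j\psi_l+\psi_l\psi_j=0$ and $\psi_j\psi_l^*+\psi_l^*\psi_j=\delta_{jl}I$. On $\C^N$-valued functions put $\cC=\sum_{j=0}^J(D_j\otimes\psi_j+D_j^*\otimes\psi_j^*)$. Its square is a scalar operator:
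\begin{equation}\label{square}
\cC^2=\sum_{j=0}^JD_j^*D_j=I-\sum_{j=1}^J\frac{b_j}2(W_j+W_j^*)\ \ge\ b_0 .
\end{equation}
Write $\cC=\sum_{g\in E}T_g\otimes C_g$, where $E=-E$ and $C_{-g}=C_g^*$. By the choice of the $x_j$, the sets $E+(0,z)$, $z\in\Z^d$, are disjoint.

Take $N$ copies of $G$. For each $z$, glue the points of $E+(0,z)$ on all copies into one vertex. Let $u_+$ and $u_-$ be the vectors of right and left limits of $u$ at these points, and let $\Pi$ be the orthogonal projection onto $Y=\{(C_g^*\xi)_{g\in E}:\xi\in\C^N\}$. We impose the condition $u_+=(I-2\Pi)u_-$, which defines a network. It is equivalent to $u_+-u_-\in Y$ and $u_++u_-\perp Y$.

Put $\delta^\theta=\sum_ze^{i\theta\cdot z}\delta_{(0,z)}$, and let $\langle f\rangle$ denote the mean of the two one-sided limits of $f$ at $(0,0)$. By the above, a function $u$ with quasimomentum $\theta$ is a Bloch solution of $\cP u=ku$ if and only if, for some $\xi\in\C^N$,
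\begin{equation}\label{bloch}
u'-iku=\cC(\delta^\theta\xi)\ \text{ as distributions on }G,\qquad\langle\cC u\rangle=0 .
\end{equation}

Let $\sin ak\ne0$. The function $w(x,z)=e^{ik(x-a)+i\theta\cdot z}$, $0<x<2a$, satisfies $w'-ikw=-2i\sin(ak)\,\delta^\theta$. So the first equation in \eqref{bloch} has the unique solution $u=\cC(w\xi)/(-2i\sin ak)$, which is non-zero for $\xi\ne0$ by \eqref{square}. Also by \eqref{square}, $\langle\cC^2(w\xi)\rangle=F(k,\theta)\xi$. Hence a non-zero Bloch solution exists exactly when $F(k,\theta)=0$.

Let $\sin ak=0$; then $|F(k,\theta)|\ge b_0$. On the functions $e^{ikx+i\theta\cdot z}\zeta$, $\zeta\in\C^N$, the operator $\cC$ acts by a matrix $\widehat C$, which is invertible by \eqref{square}. The Fourier coefficient of the first equation in \eqref{bloch} at the frequency $k$ gives $\widehat C\xi=0$. Thus $\xi=0$ and $u=e^{ikx+i\theta\cdot z}\zeta$. The second equation now gives $\widehat C\zeta=0$, so $u=0$.
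\end{proof}

\subsection{Sparse subsequences}\label{sub:sparse}

Let $r\ge2$, and let $\alpha\in\R^{r-1}$ be such that $(2\pi,\alpha)$ is rationally independent. For continuous functions $h^-\le h^+$ on $\T^{r-1}$ put
\[
S[h^-,h^+]=\bigcup_{n\in\Z}\big[n+h^-(n\alpha),\,n+h^+(n\alpha)\big].
\]
For functions on a torus we use the Banach algebra norms $\|g\|_N=\sum_\nu(1+|\nu|)^N|\hat g_\nu|$.

Let $q\in\N$. For $\nu\in\Z^{r-1}\setminus\{0\}$ let $\lambda_\nu\in(-\pi/q,\pi/q)$ be congruent to $\nu\cdot\alpha+\pi/q$ modulo $2\pi/q$. Note that $\lambda_{-\nu}=-\lambda_\nu$. For a real function $g$ on $\T^{r-1}$ with $\|g\|_0<\infty$ and for $j\in\Z$ define the real functions
\begin{equation}\label{Phi}
\Phi(y,t;g)=\frac q\pi\sin\frac{\pi(t-\hat g_0)}q-\sum_{\nu\ne0}\hat g_\nu e^{i\nu\cdot y+i\lambda_\nu t},\qquad
F_j(k;g)=\frac\pi q\,\Phi(j\alpha,k-j;g).
\end{equation}
Let $\|g\|_0\le R$, and let $q$ be large in terms of $R$. Then
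\begin{equation}\label{Phi1}
\Phi=t-g(y)+O(1/q),\qquad\partial_t\Phi=1+O(1/q)\ge\tfrac12\qquad\text{for }|t|\le2R,
\end{equation}
while for $2R\le|t|\le q/2$ the sine term dominates the sum. So $\Phi(y,\cdot\,;g)$ has exactly one zero $\tau(y;g)$ in $[-q/2,q/2]$. It depends continuously on $g$, and $\tau(y;g)=g(y)+O(1/q)$. Since $\Phi(y,t+q;g)=-\Phi(y+q\alpha,t;g)$, we conclude that
\begin{equation}\label{zeros}
\{k\in\R:\ F_j(k;g)=0\}=\{n+\tau(n\alpha;g):\ n\in j+q\Z\}.
\end{equation}
Lemma~\ref{lm:synth} with $a=\pi/q$, applied for $j=1,\dots,q$, now gives the following statement.

\begin{lemma}\label{lm:family}
Let $g_s$ be real trigonometric polynomials which depend polynomially on $s$ in a box $\cB\subset\R^d$, have the same mean value, and satisfy $\|g_s\|_0\le R$. If $q$ is large in terms of $R$, the set $\{n+\tau(n\alpha;g_s):\ n\in\Z,\ s\in\cB\}$ is $d$-realizable.
\end{lemma}

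\begin{lemma}\label{lm:approx}
For each $\eta>0$ there is a $1$-realizable set $S'$ with
$S[h^-,h^+]\subset S'\subset S[h^--\eta,h^++\eta]$.
\end{lemma}

\begin{proof}
By approximating convex combinations of $h^\pm$, choose finitely many trigonometric polynomials $g_l$ between $h^--\eta/8$ and $h^++\eta/8$ such that each $t\in[h^-(y),h^+(y)]$ is within $\eta/8$ of some $g_l(y)$. Apply Lemma~\ref{lm:family} to the families $g_l+s\cos y_1$ and $g_l+s\sin y_1$, $|s|\le\eta/2$, with $q$ so large that $|\tau-g|\le\eta/8$ for all their members $g$. All values of $\tau$ lie between $h^--\eta$ and $h^++\eta$. Since $\max(|\cos y_1|,|\sin y_1|)>1/2$, these values cover $[g_l(y)-\eta/8,g_l(y)+\eta/8]$ for each $y$.
\end{proof}

\subsection{The torus flow}\label{sub:flow}

Given a network, choose a basis $\omega_1,\dots,\omega_r$ of the additive group generated by its edge lengths, so that $\ell_e=\nu_e\cdot\omega$ with $\nu_e\in\Z^r$. For $x\in\R^r$ let $V_x$ be the multiplication by $\nu_e\cdot x/\ell_e$ on the edge $e$. Then $V_\omega=I$ and $\|V_x\|\le L|x|$ for some $L$. Solving the equation on the edges, we find
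\begin{equation}\label{Sigma}
\Sigma:=\{x:\ 0\in\sigma(\cP-V_x)\}=\big\{x:\ \det\big(I-U(\theta)\operatorname{diag}(e^{i\nu_e\cdot x})\big)=0\text{ for some }\theta\big\},
\end{equation}
where the scattering matrix $U(\theta)$ of the quotient graph is a trigonometric polynomial. This is the set used in \cite{BB13}. It is closed and periodic, and it is semialgebraic by the Tarski--Seidenberg theorem. Moreover,
\begin{equation}\label{Sx}
S_x:=\sigma(\cP-V_x)=\{t:\ x+t\omega\in\Sigma\},\qquad\dist_{\rm H}(S_x,S_{x'})\le L|x-x'|,
\end{equation}
where $\dist_{\rm H}$ is the Hausdorff distance. The next lemma converts such a description into the form used in Subsection~\ref{sub:sparse}.

\begin{lemma}\label{lm:sheets}
Let $h_j\in C(\R^r)$, $j\in\Z$, be non-decreasing in $j$ and tend pointwise to $\pm\infty$ as $j\to\pm\infty$. Assume that, for some integers $\iota(\nu)$,
\begin{equation}\label{equiv}
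h_j(x+t\omega)=h_j(x)-t,\qquad h_j(x+2\pi\nu)=h_{j-\iota(\nu)}(x)\qquad(t\in\R,\ \nu\in\Z^r).
\end{equation}
Then, after a change of basis in $\Z^r$ and a dilation of $t$, both determined by $\iota$ and $\omega$, we have $\omega=(2\pi,\alpha)$, the functions $h_j(0,\cdot)$ are $2\pi\Z^{r-1}$-periodic, and for some $m\in\N$
\[
h_{j+mn}(0)=n+h_j(0,n\alpha),\qquad j,n\in\Z .
\]
\end{lemma}

\begin{proof}
The map $\iota$ is additive; extend it linearly to $\R^r$. The function $J(x)=\max\{j:h_j(x)\le0\}$ is locally bounded and satisfies $J(x+2\pi\nu)=J(x)+\iota(\nu)$. Hence $J(x)=\iota(x)/2\pi+O(1)$. Since $J(t\omega)\to+\infty$ as $t\to+\infty$, we get $\iota(\omega)>0$. Choose the basis so that $\iota(\nu)=m\nu_1$ with $m\ge1$, and rescale so that $\omega_1=2\pi$. Then $h_{j+mn}(0)=h_j(-2\pi n,0)=h_j((0,n\alpha)-n\omega)$, and \eqref{equiv} gives the claims.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}}

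Take the network from Lemma~\ref{lm:basic}(iii). After a gauge transformation, the Floquet fibers of $\cP-V_x$ are bounded perturbations, linear in $(x,\theta)\in\R^r\times\R^d$, of one operator whose spectrum is discrete and unbounded in both directions. So their eigenvalues admit a continuous non-decreasing numbering $k_j(x,\theta)$, $j\in\Z$, which is unique up to a shift of $j$. The fibers at $x$ and $x+2\pi\nu$ are unitarily equivalent. Therefore the $k_j$ satisfy \eqref{equiv} with $\iota$ independent of $\theta$. Apply Lemma~\ref{lm:sheets} to their minima and to their maxima over $\theta\in[0,2\pi]^d$. At $x=0$ these are the endpoints of the bands of $\cP$, and the first assertion follows.

Conversely, let $S=\bigcup_j[a_j,b_j]$. Approximate $a_j-cj$ from below and $b_j-cj$ from above, within $\eps/3$, by trigonometric polynomials in $j$. Their frequencies and $2\pi$ lie in a subgroup of $\R$ with a basis of the form $(2\pi,\alpha)/m$, where $m\in\N$; we may assume that $\alpha$ has at least one coordinate. Splitting $j$ into residue classes modulo $m$, we write the approximating set as a finite union of translates and dilates of sets $S[h^-,h^+]$. By Lemmas~\ref{lm:approx} and~\ref{lm:basic}(i) there is a $d$-realizable set $S'$ with $\dist_{\rm H}(S',S)<\eps$. As $S=-S$, Lemma~\ref{lm:basic}(ii) completes the proof. \qed

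\section{Proof of Theorem~\ref{th2}}\label{sec4}

\subsection{Necessity}

Let $S=S(\cH)$ be $\delta$-regular. Take $\cP$ from Lemma~\ref{lm:basic}(iii) and $\Sigma$ from \eqref{Sigma}. Since $S$ has no isolated points, $S\subset\sigma(\cP)\subset S\cup\{0\}$. Suppose that $0\in\sigma(\cP)\setminus S$, so that $0$ is isolated in $\sigma(\cP)$. Choose $k_n\to\infty$ with $k_n\omega\to0$ in $\T^r$. By \eqref{Sx}, $S$ has arbitrarily short bands near the points $k_n$, which is impossible. Thus $S=\sigma(\cP)=\{k:k\omega\in\Sigma\}$, and only (A2) remains to be proved.

The line $\R\omega$ is dense in $\T^r$. So each $S_x$ is a Hausdorff limit of translates of $S$, and hence is $\delta$-regular. Let $x\in\partial\Sigma$. Then $0\in S_x$, while $0$ lies in a gap of $S_{x'}$ for some $x'$ arbitrarily close to $x$. These gaps have length at least $\delta$, so $0$ is an endpoint of a band of $S_x$. We assume that it is a right endpoint; the other case is symmetric. For small $y\in\R^r$ put
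\[
b(y)=\max\big(S_{x+y}\cap(-\infty,\delta/2)\big),\qquad R(y)=(\delta/2-\cP+V_{x+y})^{-1}.
\]
Then $|b(y)|\le L|y|$ and $\max\sigma(R(y))=(\delta/2-b(y))^{-1}$. The band of $S_{x+y}$ ending at $b(y)$ has length at least $\delta$. Therefore $b(y)\ge0$ implies $x+y\in\Sigma$.

Take unit vectors $u_n$ with $(\cP-V_x)u_n\to0$. Along a subsequence, $(V_yu_n,u_n)\to\xi\cdot y$ for all $y$, where $|\xi|\le L$ and $\xi\cdot\omega=1$. Test the expansion $R(y)=R(0)-R(0)V_yR(0)+O(|y|^2)$ on $u_n$. This gives
\[
(\delta/2-b(y))^{-1}\ge2/\delta-(2/\delta)^2\,\xi\cdot y-O(|y|^2).
\]
Hence $b(y)\ge-\xi\cdot y-C|y|^2$ for $|y|\le c$, with $C$ and $c$ depending only on $L$ and $\delta$. We may assume $C\ge L/c$. Then $\Sigma$ contains the ball $\{x+y:\ \xi\cdot y+C|y|^2\le0\}$. Its radius is at least $(2C|\omega|)^{-1}$, and its inner normal $\mathbf n=-\xi/|\xi|$ at $x$ satisfies $|\mathbf n\cdot\omega|\ge1/L$. This proves (A2).

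\subsection{Structure of admissible sets}\label{sub:structure}

Now let $(\Sigma,\omega)$ be admissible, and let $S=\{k:k\omega\in\Sigma\}$ be $\delta$-regular. The set $\R$ is realized by a line, so let $S\ne\R$. Adding an idle coordinate if necessary, we assume $r\ge2$.

By (A2) there is $\delta_1\in(0,\delta)$ such that, for each $x\in\partial\Sigma$, one of the segments $x\pm(0,\delta_1)\omega$ lies in $\operatorname{int}\Sigma$. Suppose it is $x-(0,\delta_1)\omega$. Choose $k_n\notin S$ with $k_n\omega\to x$ in $\T^r$. The gap containing $k_n$ starts at $k_n-o(1)$ and has length at least $\delta$. So no point of $x+(0,\delta)\omega$ lies in $\operatorname{int}\Sigma$. None of them lies in $\partial\Sigma$ either, since it would be adjacent to a segment in $\operatorname{int}\Sigma$. The other case is symmetric. Thus, at each boundary point, the flow passes from $\operatorname{int}\Sigma$ to the complement of $\Sigma$ or back, and it spends time at least $\delta_1$ on both sides.

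It follows that the sets $\{t:x+t\omega\in\partial\Sigma\}$ are $\delta_1$-separated. They are unbounded in both directions, as the flow is minimal. They depend continuously on $x$: a crossing persists under small changes of $x$, and no new ones appear because $\partial\Sigma$ is closed. Since $\R^r$ is simply connected, their elements can be numbered increasingly by continuous functions $h_j(x)$, and these satisfy \eqref{equiv}. By Lemma~\ref{lm:sheets}, after a dilation, $S$ is a finite union of sets $S[h^-,h^+]$. Here $h^-<h^+$ are two consecutive functions $h_j(0,\cdot)$.

For each $y_0$ there is a vector $\xi$ with $|\xi|\le C$ such that
\begin{equation}\label{parab}
h^+(y)\ge h^+(y_0)+\xi\cdot(y-y_0)-C|y-y_0|^2\qquad\text{for }|y-y_0|\le c,
\end{equation}
where $C$ and $c$ do not depend on $y_0$. Indeed, use the coordinates $x=(0,y)+t\omega$. By transversality, the sphere from (A2) through the point $(y_0,h^+(y_0))$ is locally a graph $t=f(y)$ with uniformly bounded $C^2$ norm. This graph lies in $\Sigma$, while the points with $h^+(y)<t<h^+(y)+\delta_1$ do not. So $f\le h^+$ near $y_0$, by uniform continuity of $h^+$. In the same way \eqref{parab} holds for $-h^-$.

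\subsection{Parametrization of convex sets}

We need the following tool; see \cite{FU24} for related results on polynomial images of balls.

\begin{lemma}\label{lm:convex}
A compact convex semialgebraic set $X\subset\R^M$ with non-empty interior is a finite union of polynomial images of boxes.
\end{lemma}

\begin{proof}
We may assume that $X$ contains a ball of radius $\eta$ centered at $0$. By \cite[Theorem~2.7.2]{BCR98}, $X$ is a finite union of sets $\{P_1\ge0,\dots,P_l\ge0\}$ with polynomials $P_i$. Each of them is the projection of the compact real algebraic set $\{(x,u):P_i(x)=u_i^2\text{ for all }i\}$. By Hironaka's theorem \cite{Hi64}, a variety over $\R$ admits a proper morphism from a smooth variety which is an isomorphism over the smooth locus. Apply it also to the singular locus, and continue by induction on the dimension. We get a smooth variety $V$, possibly disconnected, and a morphism $\varpi$ such that $V(\R)$ is compact and $\varpi(V(\R))=X$.

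Let $v\in V(\R)$. Embed an affine neighborhood $V'$ of $v$ in an affine space with coordinates $s=(s_1,\dots,s_d)$. Let $I=(f_1,\dots,f_l)$ be its ideal, put $e=\sum f_i^2$, and extend $\varpi|_{V'}$ to a polynomial map. As $V'$ is smooth, the surjection of algebras $\R[s]/I^2\to\R[s]/I$ has a section. In other words, there is a polynomial map $\beta$ with $\beta\equiv\mathrm{id}$ modulo $I$ and $f_i\circ\beta\in I^2$. Smoothness also gives $\dist(s,V'(\R))\le C\sqrt{e(s)}$ near $v$. Since $e(\beta(s))\le Ce(s)^2$, we obtain
\[
\dist\big(\varpi(\beta(s)),X\big)\le C'e(s)\qquad\text{near }v.
\]
Put $\Lambda=C'/\eta$ and $\phi=(1-\Lambda e)\,\varpi\circ\beta$. On a small box around $v$ we have $\phi=(1-\Lambda e)x+\Lambda e\,x'$ with $x\in X$, $|x'|\le\eta$ and $0\le\Lambda e\le1$. So the polynomial map $\phi$ sends this box into $X$, and it coincides with $\varpi$ on $V'(\R)$. Finitely many such boxes cover $V(\R)$.
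\end{proof}

\subsection{End of the proof of Theorem~\ref{th2}}

By Lemma~\ref{lm:basic} it suffices to show that each set $S[h^-,h^+]$ from Subsection~\ref{sub:structure} is $d$-realizable for some $d$. Fix $\kappa>0$ and a trigonometric polynomial $g_*$ with $h^-+2\kappa<g_*<h^+-2\kappa$. Let $\gamma$ be the mean value of $g_*$.

\emph{Step 1: touching functions.} For each $y_0$ there is a smooth function $g=g_{y_0}$ with mean value $\gamma$ such that
\begin{equation}\label{touch}
g(y_0)=h^+(y_0),\qquad h^-+\kappa\le g\le h^+-c_1\dist(\cdot,y_0)^2 .
\end{equation}
Here $c_1>0$ and the bounds on all derivatives of $g$ are independent of $y_0$. To see this, let $0\le\chi\le1$ be the translate to $y_0$ of a fixed cut-off function with small support, equal to $1$ near its center. With $\xi$ and $C$ from \eqref{parab}, put
\[
g=\chi\big(h^+(y_0)+\xi\cdot(y-y_0)-(C+1)|y-y_0|^2\big)+(1-\chi)(g_*+b),
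\]
where the constant $b$ makes the mean value equal to $\gamma$. If the support is small enough, then $|b|\le\kappa$ and \eqref{touch} holds. Functions touching $h^-$ are constructed in the same way. Choose $R$ so that $R-1$ exceeds $\sup|h^\pm|$, $\|g_*\|_0$ and the norms $\|\cdot\|_0$ of all the touching functions.

\emph{Step 2: a convex set.} Let $\mathcal T_D$ be the affine space of real trigonometric polynomials of degree at most $D$ with mean value $\gamma$. Define
\[
X=\big\{g\in\mathcal T_D:\ \|g\|_0\le R,\ \ \Phi(y,h^-(y);g)\le0\le\Phi(y,h^+(y);g)\text{ for all }y\big\}.
\]
Since $\Phi$ is affine in $g\in\mathcal T_D$, the set $X$ is compact and convex. Let $q$ be large. By \eqref{Phi1}, $g_*$ is an interior point of $X$, and $h^-\le\tau(\cdot\,;g)\le h^+$ for all $g\in X$.

The set $X$ is semialgebraic. Indeed, $\lambda_\nu-\nu\cdot\alpha\in\frac\pi q\Z$, so $\Phi$ is a trigonometric polynomial in the variable $(\pi t/q,\,y+t\alpha)\in\T^r$. In this variable the graphs $t=h^\pm(y)$ are connected components of the preimage of $\partial\Sigma$ under the covering $(x_1,x')\mapsto(2qx_1,x')$. They are semialgebraic by (A1) and \cite[Section~2.4]{BCR98}, and the Tarski--Seidenberg theorem applies.

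\emph{Step 3: the edges are attained.} Let $g=g_{y_0}$, and let $g^D\in\mathcal T_D$ be its Fourier partial sum. By \eqref{Phi}, the function $y\mapsto\Phi(y,g(y);g^D)$ equals $g-g^D+O(1/q)$ in $C^2$. So it tends to zero in $C^2$ as $D,q\to\infty$, uniformly in $y_0$.

Let $w$ range over the span of $\cos(y_1-y_{0,1})$ and $\sin(y_l-y_{0,l})$, $1\le l\le r-1$. Such functions have mean zero, and they are parametrized by their value and gradient at $y_0$. Adding $w$ to $g^D$ changes the function above by a term which is linear in $w$ and equals $-w+O(\|w\|_0/q)$ in $C^2$. Hence we can choose $w=o(1)$ so that, for $\tilde g=g^D+w$, the function $\Phi(y,g(y);\tilde g)$ vanishes at $y_0$ together with its gradient. Then
\[
|\Phi(y,g(y);\tilde g)|\le o(1)\dist(y,y_0)^2 ,
\]
uniformly in $y$ and $y_0$. Combine this with \eqref{touch} and $\partial_t\Phi\ge\frac12$. For large $D$ and $q$, independent of $y_0$, we get $\tilde g\in X$ and $\tau(y_0;\tilde g)=h^+(y_0)$. In the same way the value $h^-(y_0)$ is attained.

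Since $X$ is connected, $\{\tau(y;g):g\in X\}=[h^-(y),h^+(y)]$ for every $y$. Thus
\[
S[h^-,h^+]=\{n+\tau(n\alpha;g):\ n\in\Z,\ g\in X\}.
\]
By Lemmas~\ref{lm:convex}, \ref{lm:family} and~\ref{lm:basic}(i), this set is $d$-realizable for some $d$. \qed

\section{Control over all band edges with one quasimomentum}\label{sec5}

In this section we prove Theorem~\ref{th3}. We identify a function on $\T^r$ with its restriction to a fixed dense line. Frequencies and derivatives refer to the parameter $k$ on this line, and the norms $\|\cdot\|_N$ refer to the torus.

\subsection{Division with remainder}

\begin{lemma}\label{lm:div}
Let $A=\sin(ak+\varphi)-H$ be a real trigonometric polynomial on $\T^r$, where $H$ has frequencies in $(-a,a)$ and $\|H\|_0\le1/4$. There is a linear map assigning to each real trigonometric polynomial $E$ a real trigonometric polynomial $Q$, which depends polynomially on $s$, such that $E-(A-s)^2Q$ has frequencies in $[-2a,2a]$ and
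\[
\|Q\|_0\le C\|E\|_{r+2}\qquad\text{for }|s|\le1/4 .
\]
\end{lemma}

\begin{proof}
Let $t>0$. At the point $k+it$ the real and imaginary parts of $H+s$ are bounded by $\frac12\cosh at$ and $\frac12\sinh at$. Those of the sine are $\sin(ak+\varphi)\cosh at$ and $\cos(ak+\varphi)\sinh at$. Hence
\begin{equation}\label{lower}
|A(k+it)-s|\ge\big(\tfrac1{\sqrt2}-\tfrac12\big)\sinh at .
\end{equation}
Factor out $e^{-iak}$ and expand in a power series. For large $\operatorname{Im}k$ we get $(A-s)^{-2}=\sum_{\mu\ge2a}d_\mu(s)e^{i\mu k}$ with polynomials $d_\mu$. Each $\mu$ is a sum of elements of a fixed finite set of positive frequencies. So there are $O(\Lambda^r)$ exponents below $\Lambda$. The coefficient $d_\mu$ is the mean value of $e^{-i\mu k}(A-s)^{-2}$ along a horizontal line, and by \eqref{lower} this line can be moved to $\operatorname{Im}k=1/\mu$. Thus $|d_\mu|\le C\mu^2$.

For $E=e^{i\lambda k}$ with $\lambda<-2a$ put $Q=\sum_{\mu<-\lambda}d_\mu e^{i(\lambda+\mu)k}$. Then $\|Q\|_0\le C|\lambda|^{r+2}$. The frequencies of $E-(A-s)^2Q$ are less than $2a$. They are at least $-2a$, because this function equals $(A-s)^2\sum_{\mu\ge-\lambda}d_\mu e^{i(\lambda+\mu)k}$. For $\lambda>2a$ use complex conjugation, for $|\lambda|\le2a$ put $Q=0$, and extend by linearity.
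\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

Let $S=\{p\ge0\}$; we may assume $S\ne\R$. Regard $p$ as a trigonometric polynomial on a torus. By the assumption on $|p|+|p'|$, the set $S$ is regular, and the zero set of $p$ on the torus is smooth and transversal to the flow. So Subsection~\ref{sub:structure} applies: after a dilation, $S$ is a finite union of sets $S[h^-,h^+]$ with smooth $h^-<h^+$.

We shall find $\eta>0$ and a $1$-realizable set $S'$ with
\begin{equation}\label{goal}
S[h^+-\eta,h^+]\subset S'\subset S .
\end{equation}
The lower edges are treated symmetrically. For small $\eta$, Lemma~\ref{lm:approx} covers $S[h^-+\eta,h^+-\eta]$ by a $1$-realizable subset of $S$. The theorem then follows from Lemma~\ref{lm:basic}. Write $h=h^+$ and $k_n=n+h(n\alpha)$.

\emph{Step 1: a series vanishing at the edges.} Let $N=2r+4$. Consider the map $g\mapsto g+\Phi(\cdot,h(\cdot);g)$ on the real functions with $\|g-h\|_N\le1$. We have $\|e^{i\lambda_\nu h}-1\|_N=O(1/q)$ uniformly in $\nu$. So this map takes values $h+O(1/q)$ and has Lipschitz constant $O(1/q)$. For large $q$ it has a fixed point $g$, and then $\tau(\cdot\,;g)=h$.

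Let $q$ be a large multiple of $4$, let $a=\pi/q$, and let $g_*$ be a trigonometric polynomial, independent of $q$, with $h^-<g_*<h^+$. Fix $j\in\{1,\dots,q\}$ and put
\[
A_*=F_j(\cdot\,;g),\qquad F_*=\pm8A_*\prod_{l=1}^3F_{j+lq/4}(\cdot\,;g_*).
\]
Recall that $8\prod_{l=0}^3\sin(x+l\pi/4)=\sin4x$. Therefore $F_*$ is the sum of $\sin(4ak+\varphi)$, for some $\varphi$, and a series with frequencies in $(-4a,4a)$ whose norm $\|\cdot\|_0$ is $O(1/q)$. In particular $\inf(|F_*|+|F_*'|)>0$, and likewise for $A_*$.

By \eqref{zeros}, the zeros of $A_*$ are the points $k_n$ with $n\in j+q\Z$. Between two consecutive ones $F_*$ has three further zeros. These lie in $S$, at a distance from $\R\setminus S$ which is bounded from below. All zeros are simple, so $F_*'(k_n)$ has the same sign for all $n\in j+q\Z$. We choose the sign of $F_*$ to make it negative, as is $p'(k_n)$. From now on $q$ is fixed.

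\emph{Step 2: an identity.} We regard $p$, $A_*$ and $F_*$ as $C^N$ functions on the torus $\T^r$ with the dense line $\R(a,\alpha)$. The hypersurface $Z=\{A_*=0\}$ is transversal to this line, so the points $k_n$, $n\in j+q\Z$, are dense in it. Hence $p$ and $F_*$ vanish on $Z$ and have negative derivatives there. So $u_*=F_*/p$ is a positive $C^{N-1}$ function near $Z$, say on a neighborhood of $\{|A_*|\le4s_0\}$, where $0<s_0\le1/4$.

Let $\chi$ be a smooth function which equals $1$ on $U=\{|A_*|\le3s_0\}$ and is supported in $\{|A_*|<4s_0\}$. Let $A$ be a Fourier partial sum of $A_*$ which contains its sine term and satisfies $|A-A_*|<s_0/2$. For $|s|\le s_0$ we have
\begin{equation}\label{ident}
F_*=\chi u_*\,p+(A-s)^2v_*,\qquad v_*=\frac{(1-\chi)F_*}{(A-s)^2}.
\end{equation}
The function $v_*$ is of class $C^N$ and vanishes on $U$.

\emph{Step 3: passage to polynomials.} Let $\eps>0$. By the choice of $N$, we can approximate $F_*$, $\chi u_*$ and $v_*$ within $\eps$ in the norm $\|\cdot\|_{r+2}$, uniformly in $|s|\le s_0$, by real trigonometric polynomials $\widetilde F$, $u$ and $v$. Here $\widetilde F$ is a partial sum of $F_*$, and $v$ depends polynomially on $s$. By \eqref{ident}, the function $E=up+(A-s)^2v-\widetilde F$ satisfies $\|E\|_{r+2}=O(\eps)$. Let $Q$ be its quotient from Lemma~\ref{lm:div}, so that $\|Q\|_0=O(\eps)$. Define
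\begin{equation}\label{F}
F=up-(A-s)^2\big(\sqrt\eps+Q-v\big)
=\widetilde F+\big[E-(A-s)^2Q\big]-\sqrt\eps\,(A-s)^2 .
\end{equation}
The second expression shows that $F-F_*$ has frequencies in $(-4a,4a)$ and that $\|F-F_*\|_0=O(\sqrt\eps)$. For small $\eps$, Lemma~\ref{lm:synth} shows that
\[
S_j'=\{k:\ F(k,s)=0\text{ for some }|s|\le s_0\}
\]
is $1$-realizable.

\emph{Step 4: location of the zeros.} We have $F-F_*=O(\sqrt\eps)$ in $C^1(\R)$. So $F(\cdot,s)$ has exactly one zero within $O(\sqrt\eps)$ of each zero of $F_*$, it has no other real zeros, and these zeros are continuous in $s$. Those coming from the three auxiliary factors of $F_*$ lie in $S$.

Let $k_n(s)$ be the zero near $k_n$, where $n\in j+q\Z$. It lies in $U$, where $u$ is bounded between positive constants and $Q-v=O(\eps)$. By the first expression in \eqref{F},
\[
p=(A-s)^2\,\frac{\sqrt\eps+O(\eps)}u\ \ge\ 0\qquad\text{at }k=k_n(s).
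\]
Thus $k_n(s)\in S$ and $k_n(s)\le k_n$. For $s=A(k_n)\in(-s_0/2,s_0/2)$ we have $F(k_n,s)=0$, so $k_n(s)=k_n$. For $s=s_0$ we have $|A-s|\ge s_0/4$ at $k_n(s)$, so $p(k_n(s_0))\ge c\sqrt\eps$. Since $p'$ is bounded, $k_n(s_0)\le k_n-\eta$ with $\eta>0$ independent of $n$.

By continuity in $s$, we obtain $[k_n-\eta,k_n]\subset S_j'\subset S$ for all $n\in j+q\Z$. Taking the smallest $\eta$ over $j=1,\dots,q$, we see that $S'=\bigcup_jS_j'$ satisfies \eqref{goal}. \qed

\end{document}
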